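\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\newcommand{\lec}{\lesssim}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wn}[1]{\langle #1\rangle}

\title[The inviscid limit for the free-boundary MHD equations]{The inviscid limit for the free-boundary MHD equations without resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

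\begin{abstract}
We prove that every smooth solution of the three-dimensional free-boundary ideal incompressible MHD equations in a bounded domain which satisfies the Taylor sign condition is a vanishing viscosity limit of strong solutions of the viscous non-resistive equations. The magnetic field is tangent to the free surface and need not vanish there. The viscous solutions obey Lipschitz and conormal bounds, uniformly in the viscosity~$\nu$, on any compact time interval on which the ideal solution is smooth and satisfies the sign condition. They converge at the rates $\nu^{3/4}$ in $L^2$ and $\nu^{1/4}$ in $H^1$, and both rates are optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit of small viscosity for a drop of incompressible, perfectly conducting fluid. The drop occupies a bounded domain $\Omega_t\subset\mathbb R^3$, in which the velocity $u$, the magnetic field $H$, and the total pressure $p$ solve
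\begin{equation}\label{MHD}
\begin{aligned}
&\partial_tu+u\cdot\nabla u-H\cdot\nabla H+\nabla p=\nu\Delta u,\\
&\partial_tH+u\cdot\nabla H-H\cdot\nabla u=0,\qquad \dv u=\dv H=0.
\end{aligned}
\end{equation}
The surface $\Gamma_t=\partial\Omega_t$ moves with the fluid, and
\begin{equation}\label{BC}
pn=2\nu\,Su\,n,\qquad H\cdot n=0\qquad\text{on }\Gamma_t,
\end{equation}
where $n$ is the outer unit normal and $Su=\frac12(\nabla u+\nabla u^T)$. There is no surface tension and no magnetic field in the surrounding vacuum. For $\nu=0$ this is the free-boundary ideal MHD system, whose solutions we mark with a bar. Its natural stability assumption is the Taylor sign condition
\begin{equation}\label{Taylor}
-\bar n\cdot\nabla\bar p\ge c_0>0\qquad\text{on }\bar\Gamma_t.
\end{equation}
The question is whether strong solutions of \eqref{MHD}--\eqref{BC} exist for a time independent of $\nu$ and converge to the ideal solution. In general the latter has a nonzero tangential strain at the surface, so a boundary layer forms and no uniform bound in $H^2$ can hold.

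For the ideal system under \eqref{Taylor}, Hao and Luo \cite{HL1} obtained a~priori estimates, and Gu and Wang \cite{GW} constructed solutions in a slab. Ifrim, Pineau, Tataru, and Taylor \cite{IPTT} proved well-posedness in general bounded domains for $H^s$ data with $s>5/2$, together with a continuation criterion at the same level of regularity. The problem can be ill-posed when \eqref{Taylor} fails \cite{HL2}.

When $H=0$, the inviscid limit was established by Masmoudi and Rousset \cite{MR2}, for a short time and for a surface which is a graph. They worked in conormal Sobolev spaces, as they had done for the Navier condition on a fixed wall \cite{MR1}. We refer to \cite{EL,WX} for surface tension and to \cite{W} for rates of convergence. The closest earlier result for MHD is due to Lee \cite{L}. He adds a resistive term $\lambda\Delta H$ to the induction equation and extends the bounds of \cite{MR2} under the two assumptions
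\begin{equation}\label{Lee}
\lambda=\nu,\qquad H=0\quad\text{on }\Gamma_t .
\end{equation}
Chen and Ding \cite{CD} studied rates of convergence in the same setting. The first assumption in \eqref{Lee} turns the principal part of the system into convection-diffusion equations for $u\pm H$, to which the maximum principle applies. Equal coefficients are also used in a fixed curved domain in \cite{DL}. The second assumption restricts the limit to those ideal flows whose magnetic field vanishes on the surface. Without resistivity, uniform bounds are known at a fixed wall crossed by the magnetic field \cite{LXY}, where the field itself controls normal derivatives. This mechanism is excluded by \eqref{BC}.

Here we establish the inviscid limit for \eqref{MHD}--\eqref{BC}. To our knowledge, these are the first bounds uniform in the viscosity for this system, and the first for an incompressible fluid with a general tangential magnetic field on the free surface. The data are smooth, with no assumption of smallness, analyticity, or topology. The bounds hold on the whole interval on which the ideal solution is given; see Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} give the exact rates in $L^2$ and $H^1$, which agree with those of the boundary layer at a Navier wall \cite{IS}.

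Two parts of the method of \cite{MR2,L} have to be replaced. The first is the Lipschitz bound. Near the surface, a modified vorticity $\theta$ and the current $J$ behave like solutions of
\[
\partial_t\theta-\partial_xJ=\nu\partial_{z}^2\theta+F_1,\qquad \partial_tJ-\partial_x\theta=F_2,\qquad \theta|_{z=0}=0,
\]
where $x$ is the direction of the magnetic field. The transport and the diffusion cannot be diagonalized together, so the maximum principle is not available. We estimate instead $\rho\,\partial_z(\theta,J)$ in $L^2$, where
\[
\rho=\frac{z+\nu^{1/2}}{z+\nu^{1/4}}.
\]
Since $\rho(0)=\nu^{1/4}$, the boundary terms are controlled by the dissipation. Since $|\rho'|\le\nu^{-1/2}\rho$, so are the commutators with the diffusion. Finally, $\int_0^1\rho^{-2}\,dz\le4$, so the weighted norm controls the supremum in $z$. Weights which saturate at the distance $\sqrt\nu$ are familiar from pointwise estimates for the no-slip problem; see for instance \cite{KVW}.

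The second part is the estimate of $m$ conormal derivatives. In \cite{MR2,L} it requires $m-1$ conormal derivatives of the gradient, which are obtained from a microlocal analysis of a scalar heat equation. For the Navier-Stokes equations in a half-space with the Navier condition, Ayd{\i}n and Kukavica \cite{AK} showed that the conormal estimate closes without these derivatives. We prove an estimate of this kind for a free surface, using only $m-2$ conormal derivatives of the gradient. To do so we add to Alinhac's good unknowns \cite{A} the terms of the next order. This is possible because, in Lagrangian coordinates, the nonlinear terms are Jacobian determinants and hence divergences. A Jacobian also contains at most one normal derivative. The weighted estimate is therefore linear in the boundary layer, and this allows us to reach the final time of the ideal solution.

\section{Preliminaries and the Main Results}\label{sec.pre}

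Let $\Omega=\Omega_0$ be a smooth, bounded, connected domain with boundary $\Gamma$. Fix $d\in C^\infty(\overline\Omega)$ which is positive in $\Omega$ and equals the distance to $\Gamma$ in a collar $\{d\le2d_0\}$, where $d_0<1/2$. Let $\chi$ be a cutoff supported in this collar and equal to $1$ on $\{d\le d_0\}$. Put $N=-\nabla d$, $\partial_N=N\cdot\nabla$, and
\[
(Z_1,Z_2,Z_3)=\nabla_\tau=\nabla-N\partial_N,\qquad Z_4=d\,\partial_N,\qquad \rho=\frac{d+\nu^{1/2}}{d+\nu^{1/4}},\qquad 0<\nu\le1 .
\]
The $Z_i$ generate the smooth vector fields tangent to $\Gamma$. For a word $\alpha=(i_1,\dots,i_k)$ we write $Z^\alpha=Z_{i_1}\cdots Z_{i_k}$ and $|\alpha|=k$. We set $Zf=(Z_1f,\dots,Z_4f)$ and
\begin{gather*}
\|f\|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^2(\Omega)}^2,\qquad
\|f\|_{k,\infty}=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^\infty(\Omega)},\qquad |f|_k=\|f\|_{H^k(\Gamma)},\\
\|f\|_{k,*}=\|f\|_k+\|\nabla f\|_k,\qquad \wn f=\|f\|_7+\|\rho\nabla f\|_7 .
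\end{gather*}

We use Lagrangian coordinates, as in \cite{GW}. Let $\eta$ be the flow of $u$, with $\eta(0,x)=x$, and let $(v,b,q)=(u,H,p)\circ\eta$. Then $\det\nabla\eta=1$ and $A=(\nabla\eta)^{-T}=\cof\nabla\eta$. The Eulerian derivatives are $D_i=A_{ij}\partial_j$, and $\dv_\eta$, $\curl_\eta$, $S_\eta$, $\Delta_\eta$ are the operators formed with $D$ in place of $\nabla$. Since $\partial_jA_{ij}=0$, we have $\Delta_\eta=\dv(\cG\nabla\,\cdot\,)$ with $\cG=A^TA$. Set $\cN=AN$ and $B=H_0\cdot\nabla$, where $H_0=H|_{t=0}$. The vector field $B$ is tangent to $\Gamma$ and skew-adjoint in $L^2(\Omega)$. The induction equation is solved by $b=B\eta$, which satisfies $\dv_\eta b=0$ and $b\cdot\cN|_\Gamma=0$. The system becomes
\begin{equation}\label{Lag}
\begin{aligned}
&\eta_t=v,\qquad b_t=Bv,\qquad v_t-Bb+Dq=\nu\Delta_\eta v,\qquad\dv_\eta v=0&&\text{in }\Omega,\\
&q\cN=2\nu S_\eta v\,\cN&&\text{on }\Gamma .
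\end{aligned}
\end{equation}
We abbreviate $U=(\eta,v,b)$ and $\Theta=(\nabla\eta,\nabla v)$.

To specify the class of solutions, fix $s=13/4$ and let
\[
\mathbb B_\tau=W^{\frac12-\frac1{2s},s}(0,\tau;L^s(\Gamma))\cap L^s(0,\tau;W^{1-\frac1s,s}(\Gamma)).
\]
Let $\mathbb E_\tau$ be the space of pairs $(v,q)$ with $v\in W^{1,s}(0,\tau;L^s)\cap L^s(0,\tau;W^{2,s})$, $q\in L^s(0,\tau;W^{1,s})$, and $q|_\Gamma\in\mathbb B_\tau$. A \emph{strong solution} on $[0,\tau]$ is a solution of \eqref{Lag} in $\mathbb E_\tau$ for which every $\eta(t)$ is an embedding of $\overline\Omega$.

Throughout, $(\bar u,\bar H,\bar p,\bar\Omega_t)$ is a solution of the ideal problem on $[0,T]$ which is $C^\infty$ up to its embedded boundary and satisfies \eqref{Taylor}. Its initial data are $(u_0,H_0,\Omega)$, and $\bar U=(\bar\eta,\bar v,\bar b)$ is its Lagrangian form. By \cite{IPTT}, all smooth divergence-free data with $H_0\cdot N|_\Gamma=0$ and \eqref{Taylor} at $t=0$ generate such a solution for some $T>0$. We extend $\bar u$, $\bar H$, $\bar p$ to smooth compactly supported functions on $[0,T]\times\mathbb R^3$.

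Fix an integer $m\ge14$. The viscous problem has the data $(u_0^\nu,H_0,\Omega)$, where $u_0^\nu\in C^\infty(\overline\Omega)$ and
\begin{equation}\label{data}
\begin{gathered}
\dv u_0^\nu=0,\qquad N\times(Su_0^\nu\,N)|_\Gamma=0,\\
\nu^{-3/4}\|u_0^\nu-u_0\|_0+\|u_0^\nu\|_m+\|\nabla u_0^\nu\|_{m-2}+\wn{\nabla u_0^\nu}\le C_0 .
\end{gathered}
\end{equation}
The first line is the usual compatibility condition. If $u_0$ satisfies it, we may take $u_0^\nu=u_0$. We show in Section~\ref{sec.lim} that every $u_0$ admits a family which satisfies \eqref{data} for all $m$. In the following statements the constants depend only on the ideal solution, $m$, and $C_0$.

\begin{Theorem}[Uniform bounds]\label{T1}
There are $\nu_0,C>0$ such that, for $0<\nu\le\nu_0$ and $u_0^\nu$ as in \eqref{data}, the problem \eqref{Lag} has a unique strong solution on $[0,T]$, and
\begin{equation}\label{main}
\sup_{[0,T]}\bigl(\|U\|_m^2+\|\nabla U\|_{m-2}^2+\|\nabla U\|_{5,\infty}^2+\|\rho\nabla^2U\|_7^2\bigr)+\nu\int_0^T\|\nabla v\|_m^2\,dt\le C .
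\end{equation}
In particular, $\nabla u$ and $\nabla H$ are bounded in $L^\infty(\Omega_t)$, uniformly in $t$ and $\nu$.
\end{Theorem}

\begin{Theorem}[Inviscid limit]\label{T2}
For $t\in[0,T]$, the solutions in Theorem~\ref{T1} satisfy
\[
\|U-\bar U\|_{L^2(\Omega)}\le C\nu^{\frac34},\qquad \|U-\bar U\|_{H^1(\Omega)}\le C\nu^{\frac14},\qquad \|U-\bar U\|_{L^\infty(\Omega)}\le C\nu^{\frac12-\frac1{m-2}} .
\]
The same three bounds hold for $(u-\bar u,H-\bar H)$ on $\Omega_t$.
\end{Theorem}

\begin{Theorem}[Optimality]\label{T3}
Let $t\in[0,T]$ be a time at which $\bar n\times(S\bar u\,\bar n)$ does not vanish identically on $\bar\Gamma_t$. Then there is $c=c(t)>0$ such that, for all sufficiently small $\nu$,
\[
\|u-\bar u\|_{L^2(\Omega_t)}\ge c\nu^{\frac34},\qquad\|u-\bar u\|_{H^1(\Omega_t)}\ge c\nu^{\frac14},\qquad\|u\|_{H^2(\Omega_t)}\ge c\nu^{-\frac14}.
\]
\end{Theorem}

For example, let $\Omega$ be the unit ball, $H_0=(-x_2,x_1,0)$, and $u_0=(x_1,x_2,-2x_3)$. Then $\bar p|_{t=0}=\frac43(1-|x|^2)$, and all three theorems apply on some interval $[0,T]$.

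We now collect the tools for the proofs. The symbol $\cZ^k$ denotes any combination of the $Z^\alpha$, $|\alpha|\le k$, with smooth coefficients. Thus $[Z^\alpha,\nabla]=\cZ^{|\alpha|-1}\nabla$ and $[Z^\alpha,B]=\cZ^{|\alpha|}$. The $Z_i$ can be integrated by parts without boundary terms, which gives
\begin{equation}\label{interp}
\|f\|_j^{k-i}\lec\|f\|_i^{k-j}\|f\|_k^{j-i},\qquad i\le j\le k .
\end{equation}
We use the Gagliardo-Nirenberg-Moser inequalities in conormal spaces (see \cite{G,MR1}): if $|\alpha_1|+\dots+|\alpha_l|\le k$ and $F$ is smooth, then
\begin{equation}\label{Moser}
\|Z^{\alpha_1}f_1\cdots Z^{\alpha_l}f_l\|_0\lec\sum_i\|f_i\|_k\prod_{j\ne i}\|f_j\|_{L^\infty},\qquad \|F(x,f)\|_k\le C(\|f\|_{L^\infty})(1+\|f\|_k).
\end{equation}
Writing $\int_\Gamma|Z^\alpha f|^2=\int_\Omega\dv(N|Z^\alpha f|^2)$ and moving one conormal derivative off $\partial_NZ^\alpha f$, we obtain
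\begin{equation}\label{trace}
|f|_k\lec\|f\|_{k+1}+\|\nabla f\|_{k-1},\qquad k\ge1 .
\end{equation}
For a vector field $Y$ we have $Z_i\dv Y=\dv[Z_i,Y]+Y\cdot\nabla\dv Z_i$, and $[Z_i,Y]$ is tangent to $\Gamma$ if $Y$ is. Iterating this identity gives
\begin{equation}\label{ibp}
\Bigl|\int_\Omega f\,Z^\alpha\dv Y+\int_\Omega Z^\alpha Y\cdot\nabla f\Bigr|\lec\|Y\|_{|\alpha|-1}\|f\|_{0,*}\qquad\text{if $Y\cdot N=0$ or $f=0$ on $\Gamma$},
\end{equation}
where $\|\cdot\|_{-1}=0$. The weight satisfies, uniformly in $\nu$,
\begin{equation}\label{rho}
\nu^{1/4}=\rho|_\Gamma\le\rho\le1,\qquad|\nabla\rho|\lec\nu^{-1/2}\rho,\qquad|Z^\alpha\rho|\lec\rho .
\end{equation}
Hence $\rho$ may be placed on either side of the conormal derivatives in our norms. Finally, let
\[
[f]_k=\|f\|_k+\sum_{|\alpha|\le k}\ \sup_{0\le z\le d_0}\|Z^\alpha f\|_{L^2(\{d=z\})}.
\]

\begin{Lemma}\label{L.emb}
Uniformly in $\nu$, we have $|f|_k\lec[f]_k$, $\|f\|_{k,\infty}\lec[f]_{k+2}$, and
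\begin{equation}\label{emb}
[f]_k^2\lec\|f\|_k\|f\|_{k,*},\qquad [f]_7\lec\wn f .
\end{equation}
For $k\ge4$ we have $\|fg\|_k\lec\|f\|_k[g]_k$. For such $k$, the spaces defined by $[\,\cdot\,]_k$, $\|\cdot\|_{k,*}$, and $\wn{\,\cdot\,}$ are algebras, in which $f\mapsto F(x,f)$ preserves bounded sets for every smooth $F$.
\end{Lemma}

\begin{proof}
The first bound is clear. The second is the Sobolev inequality on the surfaces $\{d=z\}$ and in $\{d>d_0/2\}$. For \eqref{emb}, integrate along the normals and use
\[
\int_0^1\Bigl(\frac{z+\nu^{1/4}}{z+\nu^{1/2}}\Bigr)^2dz\le2+2\nu^{1/2}\int_0^\infty\frac{dz}{(z+\nu^{1/2})^2}=4 .
\]
Consider $Z^\beta f\,Z^\gamma g$ with $|\beta|+|\gamma|\le k$. If $|\gamma|\le k-2$, the second factor is bounded. Otherwise $|\beta|\le1$, and we put the first factor in $L^2_zL^\infty(\{d=z\})$ in the collar and in $L^\infty$ outside it. This proves the product estimate. In a product of conormal derivatives of total order at most $k$, at most one factor has order above $k-2$, which gives the last claim for $[\,\cdot\,]_k$. For the other two norms it follows from the chain rule, the product estimate, and \eqref{emb}.
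\end{proof}

We shall work under the condition
\begin{equation}\label{close}
\|\eta-\bar\eta\|_{2,\infty}\le\delta,
\end{equation}
where $\delta>0$ is small in terms of the ideal solution. It implies that $\eta|_\Gamma$ extends to a diffeomorphism $\tilde\eta$ which is $C^2$-close to $\bar\eta$. The maps $\eta$ and $\tilde\eta$ have the same degree at every point off $\eta(\Gamma)$, and $\det\nabla\eta=1$. Hence \eqref{close} by itself forces $\eta$ to be an embedding, with $\Omega_t=\tilde\eta(\Omega)$. The Korn, trace, and interpolation inequalities therefore hold on $\Omega_t$ with uniform constants.

Following \cite{MR2}, we split the pressure as $q=q^E+q^V$, where
\begin{equation}\label{press}
\Delta_\eta q^E=\sigma:=D_ib_jD_jb_i-D_iv_jD_jv_i,\qquad q^E|_\Gamma=0,\qquad\Delta_\eta q^V=0 .
\end{equation}
With $P=Dq^E$ and $\Sigma=(2\nu S_\eta v-q^VI)A$, the momentum equation and its boundary condition read
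\begin{equation}\label{mom}
v_t-Bb+P=\dv\Sigma,\qquad\Sigma N|_\Gamma=0 .
\end{equation}
On $\Gamma$ we have $P=-a\cN$ for a scalar $a$. For the ideal solution, $\bar P=\nabla\bar p\circ\bar\eta$, and \eqref{Taylor} says that $a_0:=\frac12\inf\bar a>0$.

In schematic identities, $\Psi$ denotes a smooth matrix function of $(x,ZU)$, and $\Phi$ a smooth matrix function of $(x,\Theta)$. They are independent of $\nu$ and may change from term to term. Let $\omega=\curl_\eta v$ and $J=\curl_\eta b$.

\begin{Lemma}\label{L.str}
Assume \eqref{close}. Every vector field $f$ satisfies
\begin{equation}\label{rec}
\nabla f=\Psi\curl_\eta f+\Psi\dv_\eta f+(\Psi+\Psi\nabla\eta)Zf,
\end{equation}
with coefficients $\Psi$ depending only on $(x,Z\eta)$. There are $\ell=\Lambda(x,Z\eta)Zv$ and $\ell'=\Lambda'(x,Z\eta)Zv$, with $\Lambda,\Lambda'$ smooth, such that $\omega=\ell$ and $q^V=\nu\ell'$ on $\Gamma$. The function $\theta=\omega-\ell$ satisfies
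\begin{equation}\label{rec2}
\nabla v=\Psi\theta+\Psi\nabla\eta+\Psi,\qquad\nabla b=\Psi J+\Psi\nabla\eta+\Psi,\qquad(\theta,J)=\Psi\nabla U+\Psi,
\end{equation}
and
\begin{equation}\label{theta}
\theta_t-BJ-\nu\Delta_\eta\theta=F_1+F_0,\qquad J_t-B\theta=F_2,\qquad\theta|_\Gamma=0 .
\end{equation}
Here $F_0=\nu\Delta_\eta\ell-\Lambda Z\dv\Sigma$, while $F_1$ and $F_2$ have the form
\begin{equation}\label{F}
\Psi+\Psi\nabla U+\Psi ZZU+\Psi ZP .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\{f,g,h\}=\det(\nabla f,\nabla g,\nabla h)$. For any smooth vector field $Y$,
\begin{equation}\label{jac}
\{f,g,h\}=\dv(f\,\nabla g\times\nabla h),\qquad(Y+\dv Y)\{f,g,h\}=\{Yf,g,h\}+\{f,Yg,h\}+\{f,g,Yh\}.
\end{equation}
When we insert $\nabla=N\partial_N+\nabla_\tau$ in a determinant, the terms with two columns $N$ vanish. Hence a bracket of components of $U$ has the form $\Psi\nabla U+\Psi$. For the same reason $A=\Psi+\Psi\nabla\eta$, and
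\[
\cN_i=\tfrac12\epsilon_{ijk}\det(N,\nabla_\tau\eta_j,\nabla_\tau\eta_k),\qquad(\cN\times Df)_i=\det(N,\nabla_\tau f,\nabla_\tau\eta_i).
\]
In particular $\cN$ is a function of $(x,Z\eta)$, and $|\cN|\ge c>0$ in the collar by \eqref{close}. Since $D=\cN\partial_N+A\nabla_\tau$, the curl and the divergence of $f$ determine $\cN\times\partial_Nf$ and $\cN\cdot\partial_Nf$ up to terms $A\nabla_\tau f$. This gives $\chi\partial_Nf$. The remaining part of $\nabla f$ is conormal, and \eqref{rec} follows.

With $n=\cN/|\cN|$, we have $2S_\eta v\,n=\omega\times n+2n_kDv_k$ and $\omega\cdot n=(n\times Dv_k)_k$. The boundary condition and $\dv_\eta v=0$ show that we may take
\[
\ell=\chi\bigl((n\times Dv_k)_k\,n-2n_k\,n\times Dv_k\bigr),\qquad\ell'=2\chi\bigl(n\times(n\times Dv_k)\bigr)_k .
\]
Now \eqref{rec2} follows from \eqref{rec} and $(\curl_\eta f)_i=\{f_k,\eta_k,\eta_i\}$. Both $\partial_t$ and $B$ obey the Leibniz rule on brackets. Therefore, up to brackets of components of $U$, the quantity $\omega_t-BJ$ equals $\curl_\eta(v_t-Bb)=\nu\Delta_\eta\omega$, and $J_t-B\omega$ equals $\curl_\eta(b_t-Bv)=0$. Substituting $\omega=\theta+\ell$ and $\ell_t=\Lambda_tZv+\Lambda Z(Bb-P+\dv\Sigma)$ gives \eqref{theta}.
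\end{proof}

We also need a commutation formula. Taking Lie derivatives of the identity $df=D_jf\,d\eta_j$ between one-forms gives
\begin{equation}\label{comm}
DZ^\alpha f=Z^\alpha Df+\sum_{\beta\ne\emptyset}(Z^{\beta'}D_jf)\,DZ^\beta\eta_j ,
\end{equation}
where $\beta$ runs over the subwords of $\alpha$ and $\beta'$ is the complementary subword.

Let $h_\alpha=Z^\alpha\eta\cdot\cN|_\Gamma$, and define
\begin{gather*}
X=1+\|U\|_m+\|\nabla U\|_{m-2}+\sum_{|\alpha|=m}|h_\alpha|_0+\sqrt\nu\|\nabla\eta\|_m,\qquad\cD=\sqrt\nu\|\nabla v\|_m,\\
\kappa=1+\sqrt\nu\|\nabla\Theta\|_{L^\infty}+\|P_t\|_{1,\infty},\qquad
\cE(\tau)=\sup_{[0,\tau]}\bigl(X^2+\wn{\nabla U}^2\bigr)+\int_0^\tau\bigl(\cD^2+\nu\|\nabla\theta\|_{m-2}^2\bigr)dt .
\end{gather*}
By \eqref{data}, $\cE(0)$ is bounded uniformly in $\nu$.

\begin{Proposition}[A priori estimates]\label{P.ap}
There is $C_*>0$ with the following property. For every $R>0$ there is $\nu(R)>0$ such that, if $\nu\le\nu(R)$ and a strong solution on $[0,\tau]\subset[0,T]$ with data \eqref{data} satisfies \eqref{close} and $\cE(\tau)\le R$, then
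\[
\cE(\tau)+\int_0^\tau\kappa^2\,dt\le C_*,\qquad\sup_{[0,\tau]}\|\eta-\bar\eta\|_{2,\infty}\le\frac\delta2 .
\]
\end{Proposition}

In Sections~\ref{sec.co}--\ref{sec.cmp} we consider a strong solution on $[0,\tau]\subset[0,T]$ which satisfies \eqref{data} and \eqref{close}. Proposition~\ref{P.loc} provides the regularity needed for the computations. In Sections~\ref{sec.co}--\ref{sec.p} we also assume that
\begin{equation}\label{M}
\|U\|_{L^\infty}+\|\nabla U\|_{5,\infty}\le M\qquad\text{on }[0,\tau],
\end{equation}
and we allow the implicit constants to depend on $M$. Section~\ref{sec.inf} bounds $M$ and $\kappa$ in terms of conormal norms of lower order, and Section~\ref{sec.cmp} shows that these norms stay close to those of the ideal solution. The theorems are proved in Sections~\ref{sec.end} and~\ref{sec.lim}. Integrals without a domain are over $\Omega$, and for a function, $O(X)$ means that its $L^2$ norm is $\lec X$.

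\section{Conormal Derivative Estimates}\label{sec.co}

We begin with the derivatives of order $m$.

\begin{Proposition}\label{P.co}
Assume \eqref{M} and $a\ge a_0$. Then, for $t\in[0,\tau]$,
\begin{equation}\label{co}
\|U\|_m^2+\sum_{|\alpha|=m}|h_\alpha|_0^2+\nu\|\nabla\eta\|_m^2+\int_0^t\cD^2\lec1+\int_0^t\kappa^2X^2 .
\end{equation}
\end{Proposition}

We use the pressure bounds of Proposition~\ref{P.p}, whose proof is independent of this section and the next. Together with \eqref{Moser} they give
\begin{equation}\label{Sigma}
\|\Sigma\|_k\lec\nu\|\Theta\|_k\quad(1\le k\le m),\qquad\|\Sigma\|_{1,\infty}\lec\nu,\qquad\|\dv\Sigma\|_{L^\infty}\lec\sqrt\nu\,\kappa .
\end{equation}
Here and below we use that $\|\nabla\eta\|_0\gtrsim1$, because $\det\nabla\eta=1$.

\begin{proof}[Proof of Proposition~\ref{P.co}]
Fix $|\alpha|=m$ and let $V=Z^\alpha v-(Z^\alpha\eta\cdot D)v$ be the good unknown. Then
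\begin{equation}\label{V}
\|V\|_0\lec X,\qquad\sqrt\nu\|\nabla(V-Z^\alpha v)\|_0\lec\kappa X,\qquad\sqrt\nu\|V\|_{0,*}\lec\cD+\kappa X .
\end{equation}
We apply $Z^\alpha$ to \eqref{mom}, multiply by $V$, and treat the four terms in turn.

\smallskip\noindent\texttt{Step~1.} The time derivative and the magnetic term.
We have
\[
Z^\alpha v_t=V_t+(Z^\alpha v\cdot D)v+Z^\alpha\eta_j\,\partial_tD_jv,\qquad\partial_tD_jv=D_j(Bb-P)-D_jv_kD_kv+D_j\dv\Sigma .
\]
The first two terms of $\partial_tD_jv$ are bounded in $L^\infty$. For the third, \eqref{Sigma} and \eqref{V} give
\[
\int Z^\alpha\eta_j\,D_j\dv\Sigma\cdot V=\int_\Gamma h_\alpha\dv\Sigma\cdot V-\int\dv\Sigma\cdot D_j(Z^\alpha\eta_jV)=O\bigl(\kappa X(\cD+\kappa X)\bigr).
\]
Since $BZ^\alpha\eta=Z^\alpha b+O(X)$, we have $BV=Z^\alpha b_t+O(X)$. As $B$ is skew-adjoint, it follows that
\begin{equation}\label{s1}
\int Z^\alpha(v_t-Bb)\cdot V=\frac12\frac d{dt}\bigl(\|V\|_0^2+\|Z^\alpha b\|_0^2\bigr)+O\bigl(\kappa X(\cD+\kappa X)\bigr).
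\end{equation}

\smallskip\noindent\texttt{Step~2.} The divergence of $V$.
Differentiate $\frac12\epsilon_{ijk}\{v_i,\eta_j,\eta_k\}=\dv_\eta v=0$ by means of \eqref{jac}. The terms in which $Z^\alpha$ falls on a single entry add up to
\[
\dv_\eta Z^\alpha v-D_jv_i\,D_iZ^\alpha\eta_j=\dv_\eta V .
\]
In every other term at least two entries are differentiated, so \eqref{Moser} gives
\begin{equation}\label{divV}
\|\dv_\eta V\|_0\lec\|\Theta\|_{m-1}.
\end{equation}
The terms in which one entry carries $m-1$ derivatives have the form $\pm\dv(Z^\beta f_1\,\nabla Z^{\beta'}f_2\times\nabla f_3)$, where $|\beta|=m-1$ and the $f_i$ are components of $(\eta,v)$. Since $\dv Y=\dv_\eta(Y\cdot\nabla\eta)$, their sum can be written as $\dv_\eta V'$. In the remaining terms no entry carries more than $m-2$ derivatives. We set aside two derivatives of the entry of highest order and two of the other entries, and apply \eqref{Moser} with $k=m-4$. This bounds these terms by $\|\Theta\|_{2,\infty}^2\|\Theta\|_{m-2}$. Using also \eqref{trace}, we conclude that
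\begin{equation}\label{Vp}
\|\dv_\eta(V+V')\|_0+\|V'\|_1+|V'|_0\lec X .
\end{equation}

\smallskip\noindent\texttt{Step~3.} The pressure.
Let
\[
Q=Z^\alpha q^E-P\cdot Z^\alpha\eta-r,\qquad r=\sum_{|\beta|=m-1}Z^{\beta'}P\cdot Z^\beta\eta,
\]
and use \eqref{comm} with $f=q^E$. The terms with $1\le|\beta|\le m-2$ are bounded in $L^2$ by
\[
\|P\|_{m-1}\|\nabla\eta\|_{1,\infty}+\|P\|_{2,\infty}\|\nabla\eta\|_{m-2}\lec X .
\]
Those with $|\beta|\ge m-1$ equal $D(Z^{\beta'}P\cdot Z^\beta\eta)+O(X)$, because $\|\nabla P\|_{1,\infty}\lec1$. Thus $Z^\alpha P=DQ+O(X)$. Since $Z_iq^E=P\cdot Z_i\eta$, we have $\|Q\|_0\lec X$. On $\Gamma$ we have $Q=ah_\alpha-r$, and \eqref{trace} gives $|r|_0\lec X$ and $|r_t|_0\lec\kappa X$.

One conormal integration by parts shows that $|\int Z^\alpha P\cdot V'|\lec\|P\|_{m-1}\|V'\|_1\lec X^2$. Hence, by \eqref{Vp},
\[
\int Z^\alpha P\cdot V=\int DQ\cdot(V+V')+O(X^2)=\int_\Gamma Q\,V\cdot\cN+O(X^2).
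\]
Finally, $\partial_t\cN_j=-\cN_iD_jv_i$, so that $V\cdot\cN=\partial_th_\alpha$ on $\Gamma$. Since $|a_t|\lec\kappa$, we obtain
\begin{equation}\label{s3}
\int Z^\alpha P\cdot V=\frac d{dt}\int_\Gamma\Bigl(\frac a2h_\alpha^2-rh_\alpha\Bigr)+O(\kappa X^2).
\end{equation}

\smallskip\noindent\texttt{Step~4.} The viscous term.
By \eqref{interp}, $\sqrt\nu\|\Theta\|_{m-1}\lec X+(\cD X)^{1/2}$. By \eqref{Moser} and Proposition~\ref{P.p},
\[
\bigl\|Z^\alpha\Sigma-(2\nu S_\eta Z^\alpha v-Z^\alpha q^VI)A\bigr\|_0+\|\Sigma\|_{m-1}\lec\nu\|\nabla\eta\|_m+\nu\|\Theta\|_{m-1},
\]
and \eqref{divV} gives $|\int Z^\alpha q^V\dv_\eta V|\lec\nu\|\Theta\|_m\|\Theta\|_{m-1}$. The rows of $\Sigma$ are tangent to $\Gamma$, so \eqref{ibp} applies. Together with \eqref{V} it yields
\begin{equation}\label{s4}
\int Z^\alpha\dv\Sigma\cdot V\le-2\nu\|S_\eta Z^\alpha v\|_0^2+C\bigl(\kappa X+(\cD X)^{1/2}\bigr)(\cD+\kappa X).
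\end{equation}

Korn's inequality and \eqref{interp} give $\cD^2\lec\nu\sum_{|\alpha|=m}\|S_\eta Z^\alpha v\|_0^2+X^2$. We combine \eqref{s1}, \eqref{s3}, and \eqref{s4}, sum in $\alpha$, and use Young's inequality to get
\[
\frac d{dt}\sum_{|\alpha|=m}\Bigl(\|V\|_0^2+\|Z^\alpha b\|_0^2+\int_\Gamma(ah_\alpha^2-2rh_\alpha)\Bigr)+c\cD^2\lec\kappa^2X^2 .
\]
Integration in time also gives
\[
|r|_0^2+\|\eta\|_m^2\lec1+\int_0^t\kappa^2X^2,\qquad\nu\|\nabla\eta\|_m^2\lec1+\int_0^t\cD^2 .
\]
Since $a\ge a_0$ and $\|Z^\alpha v-V\|_0\lec\|\eta\|_m$, these inequalities control all the terms of order $m$ in \eqref{co}. The lower orders follow from \eqref{interp} and \eqref{M}.
\end{proof}

\section{Normal Derivative Estimates}\label{sec.no}

The remaining part of $X$ is obtained from the system \eqref{theta}.

\begin{Proposition}\label{P.no}
Assume \eqref{M}. Then, for $t\in[0,\tau]$,
\[
\|\nabla U\|_{m-2}^2+\nu\int_0^t\|\nabla\theta\|_{m-2}^2\lec1+\|U\|_m^2+\int_0^t(\kappa^2X^2+\cD^2).
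\]
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.no}]
By \eqref{Moser}, \eqref{rec2}, \eqref{F}, and Proposition~\ref{P.p}, we have $\|(\theta,J,F_1,F_2)\|_{m-2}\lec X$. Next, $\nabla\ell$ and $\nabla\Lambda$ have the form $\Phi+\Phi Z\Theta$, and schematically
\[
F_0=\dv\bigl(\nu\cG\nabla\ell+\Lambda\cZ^1\Sigma\bigr)+(\Lambda+\nabla\Lambda)\cZ^1\Sigma=:\dv Y+f .
\]
By \eqref{Sigma}, $\|Y\|_{m-2}+\|f\|_{m-2}\lec\nu\|\Theta\|_{m-1}\lec\sqrt\nu(X+\cD)$. For $|\alpha|\le m-2$ we also have
\[
\|Z^\alpha(\cG\nabla\theta)-\cG\nabla Z^\alpha\theta\|_0+\|\cG\nabla\theta\|_{m-3}\lec\|\nabla\theta\|_{m-3}+X\|\nabla\theta\|_{L^\infty},
\]
and $\sqrt\nu\|\nabla\theta\|_{L^\infty}\lec\kappa$ because $\theta$ has the form $\Phi$.

Apply $Z^\alpha$ to \eqref{theta}, multiply by $(Z^\alpha\theta,Z^\alpha J)$, and sum over $|\alpha|\le m-2$. The leading terms containing $B$ cancel, and \eqref{ibp} applies since $Z^\alpha\theta=0$ on $\Gamma$. We obtain
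\[
\frac d{dt}\|(\theta,J)\|_{m-2}^2+c\nu\|\nabla\theta\|_{m-2}^2\lec\kappa^2X^2+\cD^2+\nu\|\nabla\theta\|_{m-3}^2 .
\]
The last term is absorbed by means of \eqref{interp} and $\nu\|\nabla\theta\|_0^2\lec\kappa^2$. To conclude, note that $\|\nabla\eta\|_{m-2}^2\lec1+\int_0^tX^2$ and that, by \eqref{rec2},
\[
\|(\nabla v,\nabla b)\|_{m-2}\lec\|(\theta,J)\|_{m-2}+\|\nabla\eta\|_{m-2}+\|U\|_{m-1}.\qedhere
\]
\end{proof}

\section{Pressure Estimates}\label{sec.p}

The estimates of this section hold at each fixed time and do not use the sign of $a$.

\begin{Proposition}\label{P.p}
Assume \eqref{M}. Then
\begin{gather}
\|P\|_{2,\infty}+\|\nabla P\|_{1,\infty}\lec1,\qquad\|P\|_{m-1}+\|\nabla P\|_{m-2}\lec X,\qquad\|P_t\|_{1,\infty}\lec1+\|\nabla v_t\|_4,\label{pE}\\
\|q^V\|_{W^{1,\infty}}\lec\nu,\qquad\|q^V\|_k+\|\nabla q^V\|_{k-1}\lec\nu\|\Theta\|_k\quad(1\le k\le m).\label{pV}
\end{gather}
\end{Proposition}

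We first record an estimate for the Dirichlet problem.

\begin{Lemma}\label{L.ell}
Assume \eqref{M}. If $\Delta_\eta w=f+\dv Y$ in $\Omega$ and $w=\phi$ on $\Gamma$, then
\[
\|w\|_{k,*}\lec\|f\|_k+\|Y\|_k+\|\phi\|_{k,*}+\|\nabla\eta\|_k\|\nabla w\|_{L^\infty}.
\]
The last term may be omitted if $k\le5$.
\end{Lemma}

\begin{proof}
For $|\alpha|\le k$, apply $Z^\alpha$ to $\dv(\cG\nabla w-Y)=f$, multiply by $Z^\alpha(w-\phi)$, and use \eqref{ibp} and Poincar\'e's inequality. The matrix $\cG$ is uniformly positive, and
\[
\|Z^\alpha(\cG\nabla w)-\cG\nabla Z^\alpha w\|_0+\|\cG\nabla w\|_{k-1}\lec\|\nabla w\|_{k-1}+\|\nabla\eta\|_k\|\nabla w\|_{L^\infty}.
\]
If $k\le5$, the last term is not needed, since $\|\cG\|_{5,\infty}\lec1$. The claim follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.p}]
\texttt{Step~1.} Bounds of low order.
Since $\curl_\eta P=0$, formula \eqref{rec} gives
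\begin{equation}\label{recP}
\nabla P=\Psi\sigma+(\Psi+\Psi\nabla\eta)ZP .
\end{equation}
We have $\|\sigma\|_{5,\infty}\lec1$, so $\|P\|_5\lec1$ by Lemma~\ref{L.ell}. Then $\|P\|_{4,*}\lec1$ by \eqref{recP}, and $\|P\|_{2,\infty}\lec1$ by Lemma~\ref{L.emb}. Using \eqref{recP} again gives $\|\nabla P\|_{1,\infty}\lec1$.

The function $q^V$ has the boundary value $\nu\ell'$, and $\|\ell'\|_{k-1,*}\lec\|\Theta\|_k$. The same argument gives $\|q^V\|_{4,*}+\|Dq^V\|_{3,*}\lec\nu$, and hence the first bound in \eqref{pV}. The second now follows from Lemma~\ref{L.ell}.

The function $q^E_t$ vanishes on $\Gamma$ and solves $\Delta_\eta q^E_t=\sigma_t-\dv(\cG_t\nabla q^E)$. Thus $\|\sigma_t\|_4+\|P_t\|_4\lec1+\|\nabla v_t\|_4$. The time derivative of \eqref{recP} gives the same bound for $\|\nabla P_t\|_3$, and Lemma~\ref{L.emb} yields the last inequality in \eqref{pE}.

\smallskip\noindent\texttt{Step~2.} The bound of order $m-1$.
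Since $\|\sigma\|_{m-2}\lec X$, Lemma~\ref{L.ell} and \eqref{recP} give $\|P\|_{m-2}+\|\nabla P\|_{m-3}\lec X$. Let $|\alpha|=m-1$ and $Q=Z^\alpha q^E-P\cdot Z^\alpha\eta$. In \eqref{comm} with $f=q^E$, the terms with $\beta\ne\alpha$ are $O(X)$ by \eqref{Moser}, and the term with $\beta=\alpha$ is $D(P\cdot Z^\alpha\eta)+O(X)$. Hence
\begin{equation}\label{PQ}
Z^\alpha P=DQ+O(X).
\end{equation}
On the other hand, \eqref{comm} with $f=P_i$ gives
\[
\dv_\eta Z^\alpha P=Z^\alpha\sigma+\sum_{\beta\ne\emptyset}(Z^{\beta'}D_jP_i)\,D_iZ^\beta\eta_j .
\]
The terms with $2\le|\beta|\le m-2$ are bounded in $L^2$ by
\[
\|DP\|_{1,\infty}\|\nabla\eta\|_{m-2}+\|\nabla\eta\|_{2,\infty}\|DP\|_{m-3}\lec X .
\]
The terms with $|\beta|=1$ or $|\beta|=m-1$ obey the same bound in $H^{-1}(\Omega)$, as we see by moving one conormal derivative off the factor of highest order. Also $\|Z^\alpha\sigma\|_{H^{-1}}\lec\|\sigma\|_{m-2}$. By \eqref{PQ}, therefore, $\|\Delta_\eta Q\|_{H^{-1}}\lec X$.

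On $\Gamma$ we have $Q=-P\cdot Z^\alpha\eta$ and
\[
Z_iQ=a\,\cN\cdot Z_iZ^\alpha\eta-Z_iP\cdot Z^\alpha\eta,\qquad i=1,2,3 .
\]
The definition of $X$ and \eqref{trace} give $|Q|_1\lec X$. The $H^1$ estimate for the Dirichlet problem now yields $\|\nabla Q\|_0\lec X$. Thus $\|P\|_{m-1}\lec X$ by \eqref{PQ}, and $\|\nabla P\|_{m-2}\lec X$ by \eqref{recP}.
\end{proof}

\section{$L^\infty$ Estimates}\label{sec.inf}

We now estimate $\wn{\nabla U}$, which controls $\|\nabla U\|_{5,\infty}$ by Lemma~\ref{L.emb}. It is essential that the resulting bound does not depend on $R$.

\begin{Proposition}\label{P.inf}
Assume that $\cE(\tau)\le R$ and that $\|(U,P)\|_{m-3,*}\le K$ on $[0,\tau]$. If $\nu$ is sufficiently small in terms of $R$ and $K$, then
\[
\sup_{[0,\tau]}\wn{\nabla U}+\int_0^\tau\kappa^2\,dt\le C(K).
\]
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.inf}]
In this proof the implicit constants depend on $K$ but not on $R$, while $C_R$ may depend on both. Note that \eqref{M} holds with $M=C_R$. Since $m\ge14$, Lemma~\ref{L.emb} and \eqref{rec2} give
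\begin{equation}\label{coef}
\|\Psi\|_{9,*}+\|ZZU\|_{9,*}+\|ZP\|_{9,*}+\|(\theta,J)\|_9\lec1 .
\end{equation}

\smallskip\noindent\texttt{Step~1.} Reduction to normal diffusion.
Let $\mu=|\cN|^2+1-\chi$. This function has the form $\Psi$, so $\|\mu\|_{7,\infty}\lec1$, and it is bounded below by a positive constant. We write the first equation in \eqref{theta} as
\begin{equation}\label{theta2}
\theta_t-BJ-\nu\mu\,\partial_N^2\theta=F_1+\nu F_3,
\end{equation}
where
\[
F_3=(\Delta_\eta-\mu\partial_N^2)\theta+\Delta_\eta\ell-\Lambda Z\Delta_\eta v+\nu^{-1}\Lambda ZDq^V .
\]
We claim that, for small $\nu$,
\begin{equation}\label{F3}
\nu\int_0^\tau\|F_3\|_7^2\,dt\le C_R\,\nu^{1/8}\le1 .
\end{equation}
Indeed, $\Delta_\eta=\cG_{ij}\partial_i\partial_j+(\partial_i\cG_{ij})\partial_j$, and
\[
\partial_i\partial_j=N_iN_j\partial_N^2+\cZ^1\nabla,\qquad(1-\chi)\partial_N^2=\cZ^1\nabla,\qquad N_j\partial_i\cG_{ij}=\partial_N|\cN|^2+\cZ^1\cG=\Phi+\Phi Z\Theta .
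\]
The last equality holds because $\cN$ depends only on $(x,Z\eta)$. Moreover, $\theta$ and $\cG\nabla v$ have the form $\Phi$, and $\cG\nabla\ell=\Phi+\Phi Z\Theta$. Consequently
\[
F_3=\Phi+\Phi\nabla\Theta+\Phi Z\nabla\Theta+\Phi\,Z\Theta\,\nabla\Theta+\nu^{-1}\Lambda ZDq^V .
\]
We have $[\Phi]_7\le C_R$ and, by \eqref{rho}, $\|\Theta\|_{7,*}+\|\theta\|_{7,*}\le C_R\nu^{-1/4}$. Lemma~\ref{L.emb} and \eqref{pV} then give
\[
\|F_3\|_7\le C_R\bigl(\|\Theta\|_{8,*}+\|\nabla\Theta\|_7[\Theta]_8\bigr)\le C_R\bigl(\|\Theta\|_{8,*}+\nu^{-1/4}\|\Theta\|_{8,*}^{1/2}\bigr).
\]
By \eqref{interp} and the dissipation term in $\cE$,
\[
\int_0^\tau\|\theta\|_{8,*}^2\lec\int_0^\tau\|\theta\|_{7,*}\|\theta\|_{9,*}\le C_R\,\nu^{-3/4}.
\]
By \eqref{rec2} and \eqref{coef}, $\|\Theta\|_{8,*}\lec1+\|\theta\|_{8,*}+\int_0^t\|\Theta\|_{8,*}$. Gronwall's inequality gives $\int_0^\tau\|\Theta\|_{8,*}^2\le C_R\nu^{-3/4}$. Hence $\int_0^\tau\|F_3\|_7^2\le C_R\nu^{-7/8}$, which is \eqref{F3}.

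\smallskip\noindent\texttt{Step~2.} The current on the boundary.
Since $\theta=0$ on $\Gamma$, the first identity in \eqref{rec2} reduces there to the linear ordinary differential equation $\partial_t\nabla\eta=\Psi\nabla\eta+\Psi$. By \eqref{coef}, its coefficients are bounded in the algebra $H^9(\Gamma)$. Therefore $|\nabla\eta|_9\lec1$. As $b=B\eta$, we have $\nabla b=\cZ^1\nabla\eta$, and so
\begin{equation}\label{Jb}
|J|_8\lec1 .
\end{equation}

\smallskip\noindent\texttt{Step~3.} The weighted estimate.
Write $\theta_\alpha=Z^\alpha\theta$ and $J_\alpha=Z^\alpha J$, and set
\[
\cY=1+\wn{\nabla\eta}+\sum_{|\alpha|\le7}\|\rho\,\partial_N(\theta_\alpha,J_\alpha)\|_0,\qquad W_k^2=\nu\sum_{|\alpha|\le k}\|\rho\,\partial_N^2\theta_\alpha\|_0^2,\qquad W_{-1}=0 .
\]
By \eqref{coef}, $\wn\theta+\wn J\lec\cY$. The expressions \eqref{rec2} and \eqref{F} are affine in $\theta$, $J$, and $\nabla U$, with coefficients controlled by \eqref{coef}. The algebra property thus gives the first of the bounds
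\begin{equation}\label{lin}
\wn{\nabla U}+\wn{F_1}+\wn{F_2}\lec\cY,\qquad\sqrt\nu\|\rho\nabla^2\theta\|_k\lec W_k+\cY\quad(k\le6).
\end{equation}
The second follows from $\partial_i\partial_j=N_iN_j\partial_N^2+\cZ^1\nabla$. For $|\alpha|\le7$, the equations \eqref{theta} and \eqref{theta2} give
\begin{equation}\label{theta3}
\partial_t\theta_\alpha-BJ_\alpha-\nu\mu\,\partial_N^2\theta_\alpha=f_1+\nu f_3,\qquad\partial_tJ_\alpha-B\theta_\alpha=f_2,
\end{equation}
where
\[
f_1=Z^\alpha F_1+[Z^\alpha,B]J,\qquad f_2=Z^\alpha F_2+[Z^\alpha,B]\theta,\qquad f_3=Z^\alpha F_3+[Z^\alpha,\mu\partial_N^2]\theta .
\]
By \eqref{emb}, \eqref{Jb}, and \eqref{lin},
\[
\|\rho\nabla(f_1,f_2)\|_0+|BJ_\alpha+f_1|_0\lec\cY,\qquad\sqrt\nu\|\rho f_3\|_0\lec\sqrt\nu\|F_3\|_7+W_{|\alpha|-1}+\cY .
\]

We multiply the first equation in \eqref{theta3} by $\zeta=-\partial_i(N_i\rho^2\partial_N\theta_\alpha)$. By \eqref{rho},
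\[
|\zeta+\rho^2\partial_N^2\theta_\alpha|\lec\nu^{-1/2}\rho^2|\partial_N\theta_\alpha|,\qquad
\int f\cdot\zeta=\int\rho^2\partial_Nf\cdot\partial_N\theta_\alpha-\sqrt\nu\int_\Gamma f\cdot\partial_N\theta_\alpha .
\]
We use the pointwise bound for the two terms which carry the factor $\nu$. We use the integral identity for $f=\partial_t\theta_\alpha$, which vanishes on $\Gamma$, and for $f=BJ_\alpha+f_1$. To the second equation we apply $\partial_N$, and we multiply the result by $\rho^2\partial_NJ_\alpha$. Since $[\partial_N,B]$ is a smooth vector field and $|B\rho|\lec\rho$, the coupling terms add up to
\[
\int\rho^2B(\partial_N\theta_\alpha\cdot\partial_NJ_\alpha)+O(\cY^2)=O(\cY^2).
\]
The only boundary term is at most $C\cY^2+\nu|\partial_N\theta_\alpha|_0^2$. By \eqref{emb} and $\rho\ge\nu^{1/4}$, or directly by the divergence theorem,
\[
\nu|\partial_N\theta_\alpha|_0^2\lec\nu\|\partial_N\theta_\alpha\|_0\bigl(\|\partial_N^2\theta_\alpha\|_0+\|\partial_N\theta_\alpha\|_0\bigr)\lec\cY\bigl(\sqrt\nu\|\rho\,\partial_N^2\theta_\alpha\|_0+\cY\bigr).
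\]
Young's inequality now gives
\[
\frac d{dt}\|\rho\,\partial_N(\theta_\alpha,J_\alpha)\|_0^2+c\nu\|\rho\,\partial_N^2\theta_\alpha\|_0^2\lec\cY^2+W_{|\alpha|-1}^2+\nu\|F_3\|_7^2 .
\]
We integrate in time and argue by induction on $|\alpha|$, using \eqref{data} and \eqref{F3}. Since also $\wn{\nabla\eta}\lec1+\int_0^t\cY$, we arrive at $\cY^2+\int_0^tW_7^2\lec1+\int_0^t\cY^2$. Hence
\begin{equation}\label{Yb}
\sup_{[0,\tau]}\cY+\int_0^\tau W_7^2\,dt\lec1,
\end{equation}
and \eqref{lin} gives $\wn{\nabla U}\lec1$. In particular, \eqref{M} holds with $M=C(K)$.

\smallskip\noindent\texttt{Step~4.} The bound for $\kappa$.
By \eqref{emb}, \eqref{lin}, and \eqref{Yb},
\[
\nu\|\nabla\theta\|_{L^\infty}^2\lec\nu\|\nabla\theta\|_2\|\nabla\theta\|_{2,*}\lec1+W_2 .
\]
Differentiating \eqref{rec2} gives $|\partial_t\nabla^2\eta|=|\nabla^2v|\lec1+|\nabla\theta|+|\nabla^2\eta|$. Thus $\nu\int_0^\tau\|\nabla\Theta\|_{L^\infty}^2\lec1$ by Gronwall's inequality. Next, \eqref{mom} and \eqref{pV} give $\|v_t\|_5\lec1+\nu\|\nabla\Theta\|_5\lec1$. The time derivative of \eqref{rec2} and the equation \eqref{theta2} then yield
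\[
\|\nabla v_t\|_4\lec1+\|\theta_t\|_4\lec1+W_4+\nu\|F_3\|_7 .
\]
The right-hand side is bounded in $L^2(0,\tau)$. By \eqref{pE}, so is $\|P_t\|_{1,\infty}$.
\end{proof}

\section{Comparison with the Ideal Solution}\label{sec.cmp}

The constant $K$ in Proposition~\ref{P.inf} is supplied by the following estimate.

\begin{Proposition}\label{P.cmp}
Assume that $\cE(\tau)\le R$. There is $\varepsilon=\varepsilon(m)>0$ such that, on $[0,\tau]$,
\begin{gather}
\|(u-\bar u,H-\bar H)\|_{L^2(\Omega_t)}+\|U-\bar U\|_0\le C_R\nu^{3/4},\qquad\|U-\bar U\|_{0,*}\le C_R\nu^{1/4},\label{rate}\\
\|(U-\bar U,P-\bar P)\|_{m-3,*}\le C_R\nu^\varepsilon .\label{conv}
\end{gather}
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.cmp}]
Here the implicit constants depend on $R$. Let $w=u-\bar u$ and $G=H-\bar H$. We use the relative energy
\[
E=\frac12\int_{\Omega_t}(|w|^2+|G|^2)+\int_{\bar\Omega_t}\bar p-\int_{\Omega_t}\bar p,
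\]
a variant of the distance functional of \cite{IPTT}. By \eqref{close}, the symmetric difference $\triangle_t$ of $\Omega_t$ and $\bar\Omega_t$ lies in a thin neighborhood of $\bar\Gamma_t$. By \eqref{Taylor}, $\bar p$ is comparable there to the signed distance to $\bar\Gamma_t$, taken positive inside. The last two terms of $E$ therefore add up to $\int_{\triangle_t}|\bar p|$.

Let $r_1$ and $r_2$ be the errors made by the extended functions in the ideal momentum and induction equations. These errors and $\dv\bar u$ vanish in $\bar\Omega_t$, and $\bar p_t+\bar u\cdot\nabla\bar p$ vanishes on $\bar\Gamma_t$. Thus all four are bounded by $C|\bar p|$ on $\triangle_t$. In $\Omega_t$ we have
\begin{align*}
(\partial_t+u\cdot\nabla)w-H\cdot\nabla G&=G\cdot\nabla\bar H-w\cdot\nabla\bar u+\dv(2\nu Su-pI)+\nabla\bar p-r_1,\\
(\partial_t+u\cdot\nabla)G-H\cdot\nabla w&=G\cdot\nabla\bar u-w\cdot\nabla\bar H-r_2,
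\end{align*}
while the transport theorem gives
\[
\frac d{dt}\Bigl(\int_{\bar\Omega_t}\bar p-\int_{\Omega_t}\bar p\Bigr)=-\int_{\Omega_t}w\cdot\nabla\bar p+O(E).
\]
Multiply the two equations by $w$ and $G$, and use \eqref{BC}. The terms with $H\cdot\nabla$ cancel, and so do those with $w\cdot\nabla\bar p$. The pressure $p$ is bounded by Proposition~\ref{P.p}, so $\int_{\Omega_t}p\dv w=O(E)$. Hence
\[
E'+2\nu\|Sw\|_{L^2}^2\le CE+2\nu\Bigl|\int_{\Omega_t}S\bar u:\nabla w\Bigr| .
\]
After an integration by parts, the trace and Korn inequalities bound the last term by
\[
C\nu\bigl(\|w\|_{L^2}+\|w\|_{L^2}^{1/2}\|Sw\|_{L^2}^{1/2}\bigr)\le\nu\|Sw\|_{L^2}^2+CE+C\nu^{3/2}.
\]
Since $E(0)\lec\nu^{3/2}$, we obtain $E\lec\nu^{3/2}$. Now
\begin{equation}\label{EL}
\partial_t(\eta-\bar\eta)=v-\bar v=w\circ\eta+(\bar u\circ\eta-\bar u\circ\bar\eta),\qquad b-\bar b=G\circ\eta+(\bar H\circ\eta-\bar H\circ\bar\eta).
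\end{equation}
Gronwall's inequality gives the first part of \eqref{rate}. The second follows by interpolation with $\|U\|_{H^2}\lec\nu^{-1/4}$.

The function $\bar q=\bar p\circ\bar\eta$ solves \eqref{press} for the ideal solution, so that
\[
\Delta_\eta(q^E-\bar q)=\sigma-\bar\sigma+\dv\bigl((\bar\cG-\cG)\nabla\bar q\bigr),\qquad(q^E-\bar q)|_\Gamma=0 .
\]
Thus $\|P-\bar P\|_0\lec\nu^{1/4}$. By \eqref{interp} and \eqref{pE}, $\|P-\bar P\|_1\lec\nu^{1/8}$, and then $\|\nabla(P-\bar P)\|_0\lec\nu^{1/8}$ by \eqref{recP}. Since $\|(U,P)\|_{m-2,*}\lec1$, one more application of \eqref{interp} gives \eqref{conv}.
\end{proof}

\section{Concluding the A Priori Estimates and the Proof of Theorem~\ref{T1}}\label{sec.end}

\begin{proof}[Proof of Proposition~\ref{P.ap}]
Let $K=1+\sup_{[0,T]}\|(\bar U,\bar P)\|_{m-3,*}$. If $\nu$ is small in terms of $R$, then \eqref{conv} and Lemma~\ref{L.emb} give
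\[
\|(U,P)\|_{m-3,*}\le K,\qquad a\ge a_0,\qquad\|\eta-\bar\eta\|_{2,\infty}\le\delta/2 .
\]
By Proposition~\ref{P.inf}, $\wn{\nabla U}$ and $\int_0^\tau\kappa^2$ are bounded in terms of $K$ alone, and \eqref{M} holds with $M=C(K)$. With this $M$, Propositions~\ref{P.co} and~\ref{P.no} give
\[
X(t)^2+\int_0^t\bigl(\cD^2+\nu\|\nabla\theta\|_{m-2}^2\bigr)\le C(K)\Bigl(1+\int_0^t\kappa^2X^2\Bigr).
\]
Gronwall's inequality yields a constant $C_*$ which does not depend on $R$.
\end{proof}

It remains to construct the solution for fixed $\nu$. We use the maximal regularity theorem of Solonnikov \cite{So} for the Stokes system with the stress boundary condition; see also \cite{Sh}. Let $O$ be a bounded domain of class $W^{2-1/s,s}$, and let $\mathbb E_\tau$ and $\mathbb B_\tau$ be defined over $O$. The theorem states that the problem
\[
w_t-\nu\Delta w+\nabla\pi=f,\qquad\dv w=\dv Y,\qquad(2\nu Sw-\pi I)n|_{\partial O}=g,\qquad w(0)=w_0
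\]
has a unique solution in $\mathbb E_\tau$, bounded by the data, whenever
\[
f,\,Y,\,Y_t\in L^s((0,\tau)\times O),\qquad\dv Y\in L^s(0,\tau;W^{1,s}),\qquad g\in\mathbb B_\tau,\qquad w_0\in W^{2-2/s,s},
\]
and the divergence condition and the tangential part of the boundary condition hold at $t=0$.

\begin{Proposition}\label{P.loc}
Fix $\nu>0$ and data as in \eqref{data}. There is a unique strong solution on a maximal interval $[0,T^*)$. For every $\tau<T^*$ and every $\alpha$, it satisfies $Z^\alpha(v,q)\in\mathbb E_\tau$ and
\[
Z^\alpha\theta\in H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2),\qquad Z^\alpha\nabla U\in H^1(0,\tau;L^2)\cap C([0,\tau];H^1).
\]
If $T^*<\infty$, it is impossible that $v(t)$ stays bounded in $H^2$ while $\eta(t)$ converges in $W^{2,s}$ to an embedding as $t\to T^*$.
\end{Proposition}

\begin{proof}
Allow a general initial embedding $\eta_0\in W^{2,s}$, and put $\eta=\eta_0+\int_0^tv$ and $A=(\nabla\eta)^{-T}$. The system is $\mathcal F=0$, where
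\[
\mathcal F=\Bigl(v_t-\nu\Delta_\eta v+Dq-B^2\eta,\ \ \dv\bigl((\cof\nabla\eta)^Tv\bigr),\ \ (2\nu S_\eta v-qI)(\cof\nabla\eta)N|_\Gamma\Bigr).
\]
The matrix $\nabla\eta$ belongs to the algebra $\mathbb A=W^{1,s}(0,\tau;W^{1,s})$, whose elements are multipliers of the spaces in the linear theorem. Hence $\mathcal F$ is a smooth function of $(v,q)\in\mathbb E_\tau$, $\eta_0\in W^{2,s}$, and $H_0\in C^1$.

If $\eta$ is replaced by $\eta_0$, we obtain the Stokes system in $\eta_0(\Omega)$. The difference is controlled by $\|\nabla\eta-\nabla\eta_0\|_{\mathbb A}\lec\|v\|_{L^sW^{2,s}}$, which is small near the linear solution when $\tau$ is small. This is the contraction argument of \cite{So,Sh}. The one additional term is linear and satisfies
\[
\|B^2(\eta-\eta_0)\|_{L^sL^s}\lec\tau\|v\|_{L^sW^{2,s}} .
\]
We obtain a unique local solution, for a time which is uniform on compact sets of compatible data $(\eta_0,v(0))\in W^{2,s}\times W^{2-2/s,s}$. As $s<10/3$, the embedding $H^2\subset W^{2-2/s,s}$ is compact, and the last assertion follows. The same bounds, applied on successive short intervals, show that the derivative of $\mathcal F$ in $(v,q)$ at the solution is invertible between the spaces with zero initial traces, for each $\tau<T^*$.

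For the conormal regularity we use Angenent's parameter trick \cite{An}. For $y\in\mathbb R^k$ near $0$, let $\varphi_y$ be the composition of the flows of $Z_{i_1},\dots,Z_{i_k}$ at the times $y_1,\dots,y_k$. The system is invariant under relabeling, so $(v,q)\circ\varphi_y$ solves it with the data $\eta_0=\varphi_y$, $u_0^\nu\circ\varphi_y$, and $\varphi_y^*H_0$. These data depend smoothly on $y$. So does the pair $(u_0^\nu,2\nu Su_0^\nu N\cdot N)\circ\varphi_y$, and subtracting it reduces the problem to zero initial traces. By the implicit function theorem and uniqueness, $y\mapsto(v,q)\circ\varphi_y$ is smooth with values in $\mathbb E_\tau$. Differentiating at $y=0$ gives $Z^\alpha(v,q)\in\mathbb E_\tau$.

In particular $Z^\alpha\nabla v\in C([0,\tau];W^{1-2/s,s})$. Since $1-2/s>1/s$, these functions have bounded traces on the surfaces $\{d=z\}$, so all conormal derivatives of $\nabla U$ are bounded. Difference quotients in \eqref{press} give $Z^\alpha q^E\in L^\infty(0,\tau;H^1)$. Thus $\theta$ is a weak solution of the Dirichlet problem for $\partial_t-\nu\dv(\cG\nabla\,\cdot\,)$, with a source all of whose conormal derivatives lie in $L^2L^2$. Moreover $Z^\alpha\theta(0)\in H_0^1$ and $Z^\alpha\cG\in\mathbb A$. The $L^2$ parabolic estimate and induction on $|\alpha|$ give the assertion for $\theta$. The assertion for $\nabla U$ follows from \eqref{rec2} and $b=B\eta$.
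\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Increase $C_*$ so that $\cE(0)\le C_*$, and let $R=2C_*$ and $\nu_0=\nu(R)$. The functions $\cE$ and $\|\eta-\bar\eta\|_{2,\infty}$ are continuous in time. By Proposition~\ref{P.ap} and a continuity argument, the conclusion of that proposition holds for all $\tau\le T$ with $\tau<T^*$.

Suppose that $T^*\le T$. Then $v$ is bounded in $H^2$, and $\nabla^2v\in L^2(0,T^*;L^\infty)$ by the bound for $\kappa$. Hence $\eta(t)$ converges in $W^{2,s}$ as $t\to T^*$. The limit has Jacobian $1$ and satisfies \eqref{close}, so it is an embedding. This contradicts Proposition~\ref{P.loc}. Therefore $T^*>T$, and \eqref{main} follows from $\cE(T)\le C_*$ and Lemma~\ref{L.emb}.
\end{proof}

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{sec.lim}

We first check that data satisfying \eqref{data} always exist. Choose $\psi\in C_c^\infty([0,d_0))$ with $\psi(z)=z^2/2$ near $0$, and set
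\[
u_0^\nu=u_0+w^\nu,\qquad w^\nu=2\nu\curl\Bigl(\psi\bigl(d/\sqrt\nu\bigr)\,N\times(Su_0\,N)\Bigr).
\]
On $\Gamma$ we have $Sw^\nu N=N\times(N\times Su_0N)$, which cancels the tangential part of $Su_0N$. For every $k$ and for $j=0,1,2$ we have $\|\nabla^jw^\nu\|_k\lec\nu^{3/4-j/2}$, and $\rho\lec\nu^{1/4}$ on the support of $w^\nu$. This gives \eqref{data} for every $m$.

\begin{proof}[Proof of Theorem~\ref{T2}]
The bounds for $U-\bar U$ in $L^2$ and $H^1$, and the Eulerian bound in $L^2$, are \eqref{rate} with $R=2C_*$. By Lemma~\ref{L.emb}, \eqref{interp}, and \eqref{main},
\[
\|U-\bar U\|_{L^\infty}^2\lec\|U-\bar U\|_2\|U-\bar U\|_{2,*}\lec\bigl(\nu^{3/4}\nu^{1/4}\bigr)^{1-\frac2{m-2}} .
\]
The Eulerian bound in $L^\infty$ follows from this and \eqref{EL}. Finally, \eqref{main} and $\rho\ge\nu^{1/4}$ give
\begin{equation}\label{H2}
\|(u-\bar u,H-\bar H)\|_{H^2(\Omega_t)}\lec\nu^{-1/4},
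\end{equation}
and the Eulerian bound in $H^1$ follows by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $w=u-\bar u$. By \eqref{BC}, $n\times(Sw\,n)=-n\times(S\bar u\,n)$ on $\Gamma_t$. By \eqref{conv}, $\Gamma_t$ converges to $\bar\Gamma_t$ in $C^1$ as $\nu\to0$. For small $\nu$ we therefore have
\[
1\lec\|\nabla w\|_{L^2(\Gamma_t)}^2\lec\|w\|_{H^1(\Omega_t)}\|w\|_{H^2(\Omega_t)} .
\]
Together with \eqref{H2} this gives $\|w\|_{H^1}\gtrsim\nu^{1/4}$. Together with Theorem~\ref{T2} it gives $\|w\|_{H^2}\gtrsim\nu^{-1/4}$, and hence the same bound for $u$. Finally,
\[
\|w\|_{L^2}\gtrsim\|w\|_{H^1}^2/\|w\|_{H^2}\gtrsim\nu^{3/4}.\qedhere
\]
\end{proof}

\end{document}
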